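\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cR}{\mathcal R}

\title[Automorphisms of the generalized Ree curve]
{On the Castle point and the automorphisms of the generalized Ree curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $p$ be an odd prime, $q_0:=p^s$ with $s\ge1$, and $q:=pq_0^2$.
Kazemifard and Tafazolian proved that the generalized Ree curve
\[
 y^q-y=x^{q_0}(x^q-x),\qquad z^q-z=x^{2q_0}(x^q-x)
\]
is Castle, and that for $p>3$ its geometric automorphism group is
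$U\rtimes\F_q^\times$ with $|U|=q^3$.  We give a short elementary proof,
in which the second assertion is deduced from the first.  For $p>3$ the
curve is Castle at only one rational point, because a second such point
would produce a pole number dividing $(p-3)(q+1)$.  The stabilizer of this
point is read off from $dy=x^{q_0}dx$, and a count of involutions shows
that it is the whole group.  No classification theorem and no theory of
big actions is used.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and an integer $s\ge1$, and write
\[
 q_0:=p^s,\qquad q:=pq_0^2,\qquad k:=\overline{\F}_q.
\]
The \emph{generalized Ree curve} $\cR_{p,s}$ is the smooth projective
curve over $\F_q$ with affine equations
\begin{equation}\label{eq:family}
 \begin{cases}
 y^q-y=x^{q_0}(x^q-x),\\
 z^q-z=x^{2q_0}(x^q-x).
 \end{cases}
\end{equation}
It has a single point $P_\infty$ at infinity.  Its function field belongs
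to the ray-class families of Auer \cite{Auer} and Matignon--Rocher
\cite{MR}.  In characteristic $3$ it is the Ree curve, whose automorphism
group is the Ree group of order $q^3(q-1)(q^3+1)$; see Hansen--Pedersen
\cite{HP}.  The other odd characteristics were settled by Kazemifard and
Tafazolian, and the purpose of this note is to give a simpler proof of
their main theorem \cite[Theorem~1.1]{KT}.

\begin{theorem}[Kazemifard--Tafazolian]\label{thm:main}
The pair $(\cR_{p,s},P_\infty)$ is a Castle curve for all odd $p$.  When
$p>3$, the geometric automorphism group has order $q^3(q-1)$, and
\[
 \Aut_{k}(\cR_{p,s})=\Aut_{\F_q}(\cR_{p,s})\cong U\rtimes\F_q^\times,
 \qquad |U|=q^3.
\]
\end{theorem}

The proof in \cite{KT} shows that $P_\infty$ is fixed by applying the
theorem of Giulietti--Korchm\'aros \cite{GK} on large wild stabilizers,
as Borges and Coutinho \cite{BC} had done for the generalized Suzuki
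curve.  That theorem rests on the Kantor--O'Nan--Seitz classification
\cite{KOS}.  Its Hermitian alternative is excluded in \cite{KT} by a
Newton slope estimate, obtained from point counts over $\F_q$, $\F_{q^2}$
and $\F_{q^3}$.  The stabilizer is then determined by means of a result
of \cite{MR} on derived subgroups of big actions, a commutator
calculation and a comparison of conductors.

Two later papers bear on the fixed point.  Following the orbit method of
\cite{GK}, Tafazolian \cite[Proposition~3.1]{Taf} derives, without
classification, double transitivity and a genus relation for a curve of
$p$-rank zero whose automorphism group fixes no point and has a
$p$-subgroup of order greater than the genus.  Once the stabilizer of
$P_\infty$ is known, this relation could replace the appeal to \cite{GK};
its proof is a case analysis of short orbits in the Hurwitz formula for
the full group.  Tafazolian and da Silva \cite[Theorem~A]{TdS} give an
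elementary fixed-point criterion, but it requires prior information on
the order of the group.

Our argument does not study the quotient by the full group.  It is based
on the following complement to the first half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:unique}
If $p>3$, then $P_\infty$ is the only point $Q\in\cR_{p,s}(\F_q)$ for
which $(\cR_{p,s},Q)$ is Castle.
\end{theorem}

The reason is that the difference of two such points is annihilated in
the Jacobian both by $q^3+1$ and by $2g-2$, where $g$ is the genus, and
the greatest common divisor of these numbers is smaller than the first
nongap $q^2$.  The same nongap, combined with the identity
$dy=x^{q_0}dx$, gives the stabilizer of $P_\infty$ in a few lines.  It
then follows that if $P_\infty$ were not fixed, its stabilizer would be a
Frobenius complement with more than one involution, which is impossible.

No novelty is claimed for the two lemmas of Section~\ref{sec:prelim}, or
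for the genus calculation, the Castle property and the list of natural
automorphisms, where we follow \cite[Section~3]{KT}.  All of these are
proved below, so that no result of \cite{KT} is assumed.  The new
arguments are those of Section~\ref{sec:aut}.

\section{Preliminaries}\label{sec:prelim}

Curves are smooth, projective and geometrically irreducible.  We use two
standard facts about a curve $C/k$: a function $h$ with $dh=0$ is a
$p$-th power in $k(C)$ \cite[\S3.10 and \S4.1]{Sti}, and $\Aut_k(C)$ is
finite if $g(C)\ge2$ \cite[Chapter~11]{HKT}.

\subsection{Artin--Schreier extensions}\label{sec:AS}

If $F\in k[x]$ has positive degree $e$ prime to $p$, then $w^p-w=F$
defines an extension of $k(x)$ of degree $p$, totally ramified at
infinity, of genus $(p-1)(e-1)/2$; see \cite[Proposition~3.7.8]{Sti}.
The extension is unchanged when $f^p-f$, with $f\in k[x]$, is added to
$F$.  If $E/k(x)$ is a finite elementary abelian $p$-extension, then by
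Garcia--Stichtenoth \cite[Theorem~2.1]{GS}
\begin{equation}\label{eq:GS}
 g(E)=\sum_{E'}g(E'),
\end{equation}
where $E'$ runs over the intermediate fields of degree $p$ over $k(x)$.

\subsection{Castle curves}\label{sec:Castle}

Let $C/\F_q$ be a curve of genus $g\ge1$ and let $Q\in C(\F_q)$.  Denote
by $H(Q)$ the Weierstrass semigroup at $Q$ and by $m(Q)$ its least
positive element.  The semigroup is the same over $\F_q$ and over $k$,
since Riemann--Roch spaces commute with constant field extension
\cite[Theorem~3.6.3]{Sti}.  It is \emph{symmetric} if $2g-1\notin H(Q)$.
By Riemann--Roch, this happens exactly when $(2g-2)Q$ is canonical.

The pair $(C,Q)$ is \emph{Castle}, in the sense of
Munuera--Sep\'ulveda--Torres \cite{MST}, if $H(Q)$ is symmetric and
$\#C(\F_q)=q\,m(Q)+1$.  The next lemma is the bound of Lewittes
\cite{Lew} together with its equality case; compare \cite{MST}.

\begin{lemma}\label{lem:Lewittes}
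Put $n:=\#C(\F_q)$, and let $D$ be the sum of all points of $C(\F_q)$.
Then $n\le q\,m(Q)+1$.  If equality holds, then $D\sim nQ$.
\end{lemma}

\begin{proof}
Take $h\in\F_q(C)$ with pole divisor $m(Q)Q$.  The function $h^q-h$ has
pole divisor $q\,m(Q)Q$ and vanishes at the other $n-1$ rational points.
Hence $n-1\le q\,m(Q)$, and in the case of equality the divisor of
$h^q-h$ is $D-nQ$.
\end{proof}

\subsection{Involutions}

We recall, with its counting proof, a classical property of Frobenius
complements; see \cite[\S3.4]{DM}.

\begin{lemma}\label{lem:involutions}
Let a finite group $G$ act transitively on a set $\Omega$, in such a way
that only the identity fixes two distinct points.  If a point stabilizer
contains two distinct involutions, then $|\Omega|=1$.
\end{lemma}

\begin{proof}
Suppose that $N:=|\Omega|>1$ and fix $\omega\in\Omega$.  Choose two
involutions in the stabilizer of each of the other $N-1$ points.  These
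$2(N-1)$ involutions are distinct and none fixes $\omega$.  Hence two of
them, $\iota\ne\iota'$, send $\omega$ to the same point
$\omega'\ne\omega$.  Both interchange $\omega$ and $\omega'$, so
$\iota\iota'\ne1$ fixes two points, a contradiction.
\end{proof}

\section{The genus and the Castle property}\label{sec:basic}

Put $P:=pq_0$, so that $Pq_0=q$ and $P^2=pq$.  Let $L:=k(x,y,z)$, where
$y$ and $z$ satisfy \eqref{eq:family}.

\begin{proposition}\label{prop:genus}
The extension $L/k(x)$ is Galois of degree $q^2$, and its group $V$
consists of the translations $(y,z)\mapsto(y+c,z+d)$ with $c,d\in\F_q$.
It is totally ramified at infinity.  The genus $g$ of $L$ is given by
\begin{equation}\label{eq:genus}
 2g=(q-1)\bigl[P+q(P+1)\bigr].
\end{equation}
\end{proposition}

\begin{proof}
The field $L$ splits the two separable polynomials in \eqref{eq:family}.
It is therefore Galois over $k(x)$, and its group $V$ embeds in $\F_q^2$
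as a group of translations.  For $(\lambda,\mu)\in\F_q^2\setminus\{0\}$
set
\[
 w_{\lambda,\mu}:=\sum_{i=0}^{2s}(\lambda y+\mu z)^{p^i}.
\]
An element $(c,d)\in V$ adds $\Tr_{\F_q/\F_p}(\lambda c+\mu d)$ to
$w_{\lambda,\mu}$, and
\[
 w_{\lambda,\mu}^p-w_{\lambda,\mu}
 =\bigl(\mu^Px^{P+2}+\lambda^Px^{P+1}\bigr)^{q_0}
  -\mu x^{2q_0+1}-\lambda x^{q_0+1}.
\]
Dropping the outer exponent $q_0$ does not change the Artin--Schreier
extension.  The resulting polynomial has degree $P+2$ if $\mu\ne0$ and
degree $P+1$ if $\mu=0$.  By \S\ref{sec:AS}, the field
$k(x,w_{\lambda,\mu})$ has degree $p$ over $k(x)$ and is ramified at
infinity, and its genus is $(p-1)(P+1)/2$ or $(p-1)P/2$, respectively.

Thus the inertia group at infinity moves every $w_{\lambda,\mu}$.  In
other words, no nonzero $\F_p$-linear form on $\F_q^2$ vanishes on it, so
it is all of $\F_q^2$.  This gives $V=\F_q^2$ and total ramification.
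The subextensions of degree $p$ now correspond to the pairs
$(\lambda,\mu)$ modulo $\F_p^\times$.  There are $(q-1)/(p-1)$ with
$\mu=0$ and $q(q-1)/(p-1)$ with $\mu\ne0$, and \eqref{eq:GS} yields
\eqref{eq:genus}.
\end{proof}

Write $X:=\cR_{p,s}$.  By the Jacobian criterion, the equations
\eqref{eq:family} define an \'etale cover of the affine $x$-line, of
degree $q^2$.  By Proposition~\ref{prop:genus} this cover is
geometrically irreducible, and its complement in $X$ is a single point
$P_\infty$, which is therefore rational.  The functions $x$ and $y$ are
regular away from $P_\infty$, and the first equation gives
\begin{equation}\label{eq:poles}
 (x)_\infty=q^2P_\infty,\qquad (y)_\infty=(q^2+qq_0)P_\infty.
\end{equation}
If $x\in\F_q$, both right-hand sides of \eqref{eq:family} are zero.  So
an affine point is rational if and only if its $x$-coordinate lies in
$\F_q$, and $\#X(\F_q)=q^3+1$.

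\begin{proposition}\label{prop:Castle}
The pair $(X,P_\infty)$ is Castle, and $m(P_\infty)=q^2$.
\end{proposition}

\begin{proof}
We have $m(P_\infty)\le q^2$ by \eqref{eq:poles}, and
$m(P_\infty)\ge q^2$ by Lemma~\ref{lem:Lewittes}.  Since $x$ is \'etale
on the affine part, $dx$ has no zero or pole there.  Its divisor is
therefore $(2g-2)P_\infty$, and $H(P_\infty)$ is symmetric.
\end{proof}

For $a\in\F_q^\times$ and $b,c,d\in\F_q$, let $\psi_{a,b,c,d}$ be the
invertible affine map $(x,y,z)\mapsto(x_1,y_1,z_1)$ given by
\begin{equation}\label{eq:psi}
\begin{aligned}
 x_1&:=ax+b,\\
 y_1&:=a^{q_0+1}y+ab^{q_0}x+c,\\
 z_1&:=a^{2q_0+1}z+2a^{q_0+1}b^{q_0}y+ab^{2q_0}x+d.
\end{aligned}
\end{equation}
On $X$ one has $x_1^q-x_1=a(x^q-x)$ and
\[
 y_1^q-y_1=(ax+b)^{q_0}a(x^q-x),\qquad
 z_1^q-z_1=(ax+b)^{2q_0}a(x^q-x).
\]
Hence $\psi_{a,b,c,d}$ is an $\F_q$-automorphism of $X$ fixing
$P_\infty$.  Let $\Gamma$ be the set of these $q^3(q-1)$ maps.

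\section{The full automorphism group}\label{sec:aut}

We first prove that the Castle point is unique.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose that $(X,Q)$ is Castle for some rational point $Q\ne P_\infty$.
Lemma~\ref{lem:Lewittes}, applied at both points, and the symmetry of
both semigroups give
\[
 (q^3+1)Q\sim(q^3+1)P_\infty,\qquad (2g-2)Q\sim(2g-2)P_\infty.
\]
So $\delta(Q-P_\infty)$ is principal for $\delta:=\gcd(q^3+1,2g-2)$.
Thus $\delta\in H(P_\infty)$, and $\delta\ge q^2$ by
Proposition~\ref{prop:Castle}.

On the other hand, using \eqref{eq:genus} we find
\begin{align*}
 q^3+1&=(q+1)(q^2-q+1),\\
 (2g-2)+(q^3+1)&=(q+1)(q-1)(q+P+1).
\end{align*}
As $q^2-q+1$ is prime to $q-1$, it follows that
\begin{equation}\label{eq:delta}
 \delta=(q+1)\gcd(q^2-q+1,\;q+P+1).
\end{equation}
The relation $P^2=pq$ gives
\begin{equation}\label{eq:p-3}
 q^2-q+1=(q+P+1)(q-P+1)+(p-3)q.
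\end{equation}
Since $q^2-q+1$ is also prime to $q$, the greatest common divisor in
\eqref{eq:delta} divides $p-3$.  For $p>3$ we obtain
$\delta\le(q+1)(p-3)<q^2$, a contradiction.
\end{proof}

Put $G:=\Aut_k(X)$.  For $\sigma\in G$ and $f\in L$ write
$\sigma^*f:=f\circ\sigma$.

\begin{proposition}\label{prop:stabilizer}
For every odd $p$, the stabilizer of $P_\infty$ in $G$ is $\Gamma$.
\end{proposition}

\begin{proof}
Let $\sigma\in G$ fix $P_\infty$.  Since $m(P_\infty)=q^2$, the
Riemann--Roch space of $q^2P_\infty$ is spanned by $1$ and $x$.  Hence
$\sigma^*x=ax+b$ with $a\in k^\times$ and $b\in k$.  We must show that
$a,b\in\F_q$.  Put
\[
 \alpha:=a^{q_0+1},\qquad \beta:=ab^{q_0},\qquad
 h:=\sigma^*y-\alpha y-\beta x.
\]
Differentiating the first equation of \eqref{eq:family} gives
$dy=x^{q_0}dx$, and so
\[
 dh=\bigl(a(ax+b)^{q_0}-\alpha x^{q_0}-\beta\bigr)dx=0.
\]
Therefore $h=h_1^p$ with $h_1\in L$.  By \eqref{eq:poles}, $h_1$ is
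regular away from $P_\infty$ and has pole order at most
$(q^2+qq_0)/p<m(P_\infty)$ there.  Thus $h_1$ is constant, and
$\sigma^*y=\alpha y+\beta x+\gamma$ with $\gamma\in k$.

Now apply $\sigma^*$ to the first equation of \eqref{eq:family} and
eliminate $y^q$:
\begin{multline*}
 (\alpha^q-\alpha)y+\alpha^qx^{q_0}(x^q-x)
 +\beta^qx^q-\beta x+\gamma^q-\gamma\\
 =(a^{q_0}x^{q_0}+b^{q_0})(a^qx^q-ax+b^q-b).
\end{multline*}
Since $y\notin k(x)$, we have $\alpha^q=\alpha$, and what remains is an
identity in $k[x]$.  The coefficients of $x^{q+q_0}$ and $x^{q_0}$ give
\[
 a^{q_0+1}=a^{q_0+q},\qquad 0=a^{q_0}(b^q-b).
\]
Hence $a,b\in\F_q$.  Then $\sigma\circ\psi_{a,b,0,0}^{-1}$ fixes the
function $x$, so it is one of the translations in $V$.  This means that
$\sigma=\psi_{a,b,c,d}$ for some $c,d\in\F_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Castle property is Proposition~\ref{prop:Castle}.  Let $p>3$, and
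let $\Omega$ be the orbit of $P_\infty$ under the finite group $G$.  All
points of $\Omega$ have the same Weierstrass semigroup, so $X$ is Castle
at every rational point of $\Omega$.  By Theorem~\ref{thm:unique}, each
$Q\in\Omega\setminus\{P_\infty\}$ is nonrational, that is,
$x(Q)\notin\F_q$.

An element of $G$ fixing $P_\infty$ and such a point $Q$ is some
$\psi_{a,b,c,d}$, by Proposition~\ref{prop:stabilizer}.  From
$a\,x(Q)+b=x(Q)$ we get $a=1$ and $b=0$, and then the other two
coordinates of $Q$ give $c=d=0$.  By transitivity, only the identity of
$G$ fixes two distinct points of $\Omega$.  But $\Gamma$ contains the two
involutions
\[
 \psi_{-1,0,0,d}:(x,y,z)\longmapsto(-x,\,y,\,d-z),\qquad d=0,1.
\]
Lemma~\ref{lem:involutions} now gives $\Omega=\{P_\infty\}$, and so
$G=\Gamma$.

In particular, $|G|=q^3(q-1)$ and every element of $G$ is defined over
$\F_q$.  The homomorphism $\psi_{a,b,c,d}\mapsto a$ onto $\F_q^\times$ is
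split by $a\mapsto\psi_{a,0,0,0}$, and its kernel
$U:=\{\psi_{1,b,c,d}:b,c,d\in\F_q\}$ has order $q^3$.  Hence
$G\cong U\rtimes\F_q^\times$.
\end{proof}

\section{Final remarks}

The hypothesis $p>3$ enters only through the last term of
\eqref{eq:p-3}.  For $p=3$ that term vanishes, and \eqref{eq:delta}
becomes
\[
 \delta=(q+1)(q+3q_0+1)>q^2.
\]
There is then no obstruction to a second Castle point.  Indeed, the Ree
group is transitive on the $q^3+1$ rational points \cite{HP}, so the Ree
curve is Castle at all of them.

The first paragraph of the proof of Theorem~\ref{thm:unique} does not
use the equations of the curve.  It shows that any Castle curve $(C,Q)$
over $\F_q$ with
\[
 \gcd\bigl(\#C(\F_q),\,2g(C)-2\bigr)<m(Q)
\]
is Castle at no other rational point.  In particular, every
$\F_q$-automorphism of such a curve fixes $Q$.

\end{document}
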